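\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RQ}{\mathcal{R}^{\sigma}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Fk}{\mathcal{F}_k}
\newcommand{\sg}[1]{^{\langle #1\rangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Short proofs of the monotonicity and the cut-off limit\\ of graph $p$-Laplacian eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ge, Liu and Zhang proved two monotonicity inequalities in $p$ for the variational eigenvalues $\lambda_k^{(p)}$ of the $p$-Laplacian on a signed graph. They identified the limit of $2^{-p}\lambda_k^{(p)}$ as a min-max value, and deduced lower bounds for $\lambda_k^{(p)}$ in terms of adjacency eigenvalues. We give short, self-contained proofs of these results in their full generality. Both monotonicity inequalities come from the power mean inequality. The limit is read off from an explicit two-sided estimate, which also gives the optimal rate of convergence $O(1/p)$. The adjacency bound needs neither monotonicity nor a limit: it follows from $(a+b)^2\ge 4ab$.
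\end{abstract}

\section{Introduction}

How the eigenvalues of the $p$-Laplacian depend on $p$ is an old question in nonlinear analysis. For the first Dirichlet eigenvalue of a bounded Euclidean domain, Lindqvist \cite{Lindqvist} showed that $p(\lambda_1^{(p)})^{1/p}$ increases with $p$. Discrete analogues for particular eigenvalues were found by Amghibech \cite{Amghibech} and by Hua and Wang \cite{HW}. Zhang \cite{Zhang} treated all variational eigenvalues of the normalized graph $p$-Laplacian, and also showed that $2^{-p}\lambda_k^{(p)}$ decreases.

Ge, Liu and Zhang \cite{GLZ} extended these results to weighted signed graphs with a potential, and determined what happens as $p\to\infty$. Their main result has three parts, which we display here for unit weights and zero potential. First, with $\mathcal D$ equal to half the maximum degree,
\begin{equation}\label{eq:A}
2^{-p}\lambda_k^{(p)}\ \text{is non-increasing}\quad\text{and}\quad
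p\big(\lambda_k^{(p)}/\mathcal D\big)^{1/p}\ \text{is non-decreasing in }p.
\end{equation}
Second, the limit of the first quantity, called the $k$-th cut-off adjacency eigenvalue, satisfies
\begin{equation}\label{eq:B}
L_k:=\lim_{p\to\infty}2^{-p}\lambda_k^{(p)}
=\min_{B\in\Fk(\Sp_2)}\max_{g\in B}\sum_{\{i,j\}\in E}\max\{-\sigma_{ij}g(i)g(j),0\},
\end{equation}
where $\sigma$ is the signature and $B$ runs over the closed symmetric subsets of the unit sphere with genus at least $k$. Third, the adjacency matrix of each spanning subgraph $\Gamma_0$ gives a lower bound
\begin{equation}\label{eq:C}
\lambda_k^{(p)}\ge 2^{p-1}\lambda_k(-A_{\Gamma_0}).
\end{equation}

In \cite{GLZ} these statements form a chain. The proof of \eqref{eq:A} starts from two inequalities for differences of signed powers, adapted from \cite[Lemma A.1]{Zhang} and \cite[Lemma 3]{Amghibech}, and continues with H\"older and convexity estimates in two exponents. The proof of \eqref{eq:B} uses monotonicity to obtain uniform convergence, and then extracts a limit of minimizing sets in the Hausdorff metric. Finally, \eqref{eq:C} is deduced from both. Zhang has since developed monotonicity inequalities for graphons, hypergraphs and metric measure spaces \cite{ZhangGraphon,ZhangChoquet}. In \cite{ZhangGraphon}, bounds for nonlinear eigenvalues by linear ones are again derived from monotonicity.

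We prove each of the three statements directly, without using the other two.
\begin{itemize}
\item For \eqref{eq:A}, we move all Rayleigh quotients to the $\ell^1$ sphere. There the first assertion reduces to the monotonicity of a power mean of order $1/p$, and the second to that of a power mean of order $p$ with fixed weights (Theorem~\ref{thm:mono}). The two imported inequalities and the H\"older computation are not needed.
\item For \eqref{eq:B}, two Bernoulli-type inequalities trap the Rayleigh quotient between affine functions of the cut-off functional (Theorem~\ref{thm:limit}). No convergence of sets is involved, and we obtain an explicit error term of order $1/p$.
\item For \eqref{eq:C}, we apply $(a+b)^2\ge4ab$ on each edge, at the given value of $p$ (Theorem~\ref{thm:lower}).
\end{itemize}
We keep two ideas from earlier work. One is the transfer of min-max values between spheres by signed powers, as in \cite{Zhang,GLZ}. The other is the linear algebra by which \cite{GLZ} compares the cut-off functional with adjacency matrices. Beyond calculus and linear algebra, the proofs rely only on the power mean inequality, the Borsuk--Ulam theorem and the Tietze extension theorem.

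Section~\ref{sec:pre} fixes the notation. Sections~\ref{sec:mono}, \ref{sec:limit} and \ref{sec:lower} state and prove the general forms of \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C}. Section~\ref{sec:inertia} recovers the two inertia bounds of \cite{GLZ}, and Section~\ref{sec:end} comments on other min-max schemes.

\section{Preliminaries}\label{sec:pre}

Throughout, $\Gamma=(G,\sigma)$ is a signed graph. Thus $G=(V,E)$ is a simple graph on $V=\{1,\dots,n\}$ and $\sigma:E\to\{\pm1\}$. It carries edge weights $w_{ij}>0$, a vertex measure $\mu_i>0$ and a potential $\kappa_i\in\R$, all of which are inherited by subgraphs. It is \emph{antibalanced} if some $\tau:V\to\{\pm1\}$ satisfies $\tau(i)\sigma_{ij}\tau(j)=-1$ on every edge. We put
\[
\mathcal C:=\max_i\frac{|\kappa_i|}{\mu_i},\qquad
\mathcal D:=\max_i\frac{2\kappa_i+\sum_{j\sim i}w_{ij}}{2\mu_i},\qquad
\mathcal D_0:=\max_i\frac{\sum_{j\sim i}w_{ij}}{2\mu_i}.
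\]
For $x\in\R$ and $t>0$, we write $x_+:=\max\{x,0\}$ and $x\sg{t}:=|x|^t\operatorname{sign}(x)$.

For $p\ge1$, let $\Sp_p:=\{f\in\R^V:\sum_i\mu_i|f(i)|^p=1\}$. The \emph{Mazur map} $\phi_{p,q}(f):=f\sg{p/q}$, taken coordinatewise, is an odd homeomorphism from $\Sp_p$ onto $\Sp_q$.

The \emph{genus} $\gamma(B)$ of a nonempty closed set $B=-B\subset\Sp_p$ is the least $m\ge1$ for which there is an odd continuous map $B\to\R^m\setminus\{0\}$. For $1\le k\le n$, let $\Fk(\Sp_p)$ be the family of such sets with $\gamma(B)\ge k$. We use two facts. The first restates the definition, and the second is the Borsuk--Ulam theorem.
\begin{itemize}
\item[(G1)] If $B\in\Fk(\Sp_p)$, then any family of fewer than $k$ odd continuous real functions on $B$ has a common zero.
\item[(G2)] If $W\subset\R^V$ is a $k$-dimensional subspace, then $W\cap\Sp_p\in\Fk(\Sp_p)$. In particular, $\Fk(\Sp_p)\neq\emptyset$.
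\end{itemize}
For a continuous function $F:\Sp_p\to\R$, set
\[
c_k(F):=\inf_{B\in\Fk(\Sp_p)}\max_{f\in B}F(f).
\]
The \emph{variational eigenvalues} of the $p$-Laplacian of $\Gamma$ are $\lambda_k^{(p)}:=c_k(\RQ_p)$, where
\[
\RQ_p(f):=\sum_{\{i,j\}\in E}w_{ij}|f(i)-\sigma_{ij}f(j)|^p+\sum_{i\in V}\kappa_i|f(i)|^p,\qquad f\in\Sp_p.
\]
The following rules turn pointwise inequalities into inequalities between min-max values.

\begin{lemma}\label{lem:rules}
Let $F,\widetilde F:\Sp_p\to\R$ be continuous.
\begin{itemize}
\item[(i)] If $F\le\widetilde F$, then $c_k(F)\le c_k(\widetilde F)$.
\item[(ii)] If $\theta$ is continuous and non-decreasing on $[\min F,\max F]$, then $c_k(\theta\circ F)=\theta(c_k(F))$.
\item[(iii)] For every $q\ge1$, we have $c_k(F\circ\phi_{q,p})=c_k(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
Maxima and infima preserve order and commute with $\theta$, which gives (i) and (ii). Odd homeomorphisms preserve the genus, which gives (iii).
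\end{proof}

The next lemma serves only to replace the infimum by a minimum. Its proof is the usual extension argument of genus theory; compare \cite{Rabinowitz}.

\begin{lemma}\label{lem:min}
If $F:\Sp_p\to\R$ is continuous and even, then the infimum defining $c:=c_k(F)$ is attained at $K:=\{f\in\Sp_p:F(f)\le c\}$.
\end{lemma}

\begin{proof}
The set $K$ is nonempty, closed and symmetric. Suppose that $m:=\gamma(K)<k$. By Tietze's theorem, an odd continuous map $K\to\R^m\setminus\{0\}$ extends to a continuous map $h:\Sp_p\to\R^m$. The compact set $Z:=\{f:h(f)-h(-f)=0\}$ misses $K$, and by (G1) it meets every $B\in\Fk(\Sp_p)$. Hence $c\ge\min_ZF>c$, a contradiction.
\end{proof}

Finally, we recall the \emph{power mean inequality} \cite[Theorem 16]{HLP}. If $x_l\ge0$, $\nu_l\ge0$ and $\sum_l\nu_l\le1$, with finitely many indices $l$, then
\begin{equation}\label{eq:PM}
r\longmapsto\Big(\sum_l\nu_lx_l^r\Big)^{1/r}\quad\text{is non-decreasing on }(0,\infty).
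\end{equation}
It is usually stated with $\sum_l\nu_l=1$; any missing weight can be given to the number $0$.

\section{Monotonicity of variational eigenvalues}\label{sec:mono}

We begin with the general form of \eqref{eq:A}.

\begin{theorem}[{\cite[Theorem 1]{GLZ}}]\label{thm:mono}
Suppose that $\kappa\ge0$. For $1\le p\le q$ and $1\le k\le n$,
\begin{equation}\label{eq:mono}
2^{-p}\lambda_k^{(p)}\ge2^{-q}\lambda_k^{(q)}
\qquad\text{and}\qquad
p\bigg(\frac{\lambda_k^{(p)}}{\mathcal D}\bigg)^{1/p}\le q\bigg(\frac{\lambda_k^{(q)}}{\mathcal D}\bigg)^{1/q}.
\end{equation}
\end{theorem}

The second inequality presupposes $\mathcal D>0$, which excludes only the edgeless graph with $\kappa\equiv0$. For normalized unsigned graphs without potential, the theorem is due to Zhang \cite[Theorem 1.1]{Zhang}.

The proof needs one lemma about a single edge. In its second part we write a difference of powers as an integral and bound a convex function by its chord. This device is familiar from Cheeger inequalities for the $p$-Laplacian \cite{Amghibech,BS}.

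\begin{lemma}\label{lem:edge}
For $a,b\in\R$ and $p\ge1$, let $d_p=d_p(a,b):=|a\sg{1/p}-b\sg{1/p}|$.
\begin{itemize}
\item[(i)] The quantity $(d_p/2)^p$ is non-increasing in $p$.
\item[(ii)] If $|a|+|b|=2$, then $p\,d_p$ is non-decreasing in $p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $ab\le0$, then $(d_p/2)^p$ is the power mean of order $1/p$ of $|a|$ and $|b|$, so \eqref{eq:PM} applies. If $ab>0$, symmetry and scaling reduce us to $0<b\le a=1$. Then $d_p/2=(1-b^{1/p})/2$ lies in $[0,1]$ and is non-increasing in $p$, and so is its $p$-th power.

(ii) Assume $a\le b$, so that $p\,d_p=\int_a^b|s|^{1/p-1}\,ds$. For $x>0$ and $t\le1$,
\[
\frac{\partial}{\partial t}x^{t-1}=x^{t-1}\log x\le\log x\le x-1.
\]
Let $p\le q$. Taking $x=|s|$ and integrating over $t\in[1/q,1/p]$ and $s\in[a,b]$, we get
\[
p\,d_p-q\,d_q\le\Big(\frac1p-\frac1q\Big)\int_a^b(|s|-1)\,ds.
\]
Since $|s|$ is convex, the integral is at most $(b-a)\big(\frac{|a|+|b|}2-1\big)=0$.
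\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
For $g\in\Sp_1$, put
\[
F_p(g):=\RQ_p(\phi_{1,p}(g))=\sum_{\{i,j\}\in E}w_{ij}\,d_p\big(g(i),\sigma_{ij}g(j)\big)^p+\sum_{i\in V}\kappa_i|g(i)|.
\]
By Lemma~\ref{lem:rules}, we have $\lambda_k^{(p)}=c_k(F_p)$, and it suffices to prove \eqref{eq:mono} for the numbers $F_p(g)$ and $F_q(g)$, with $g$ fixed. The first inequality holds term by term, by Lemma~\ref{lem:edge}(i) and $\kappa\ge0$.

For the second, let $m_e:=\frac12(|g(i)|+|g(j)|)$ for each edge $e=\{i,j\}$, and write $(g(i),\sigma_{ij}g(j))=m_e\cdot(a_e,b_e)$ with $|a_e|+|b_e|=2$. Then
\[
p\Big(\frac{F_p(g)}{\mathcal D}\Big)^{1/p}
=\bigg(\sum_{e\in E}\frac{w_em_e}{\mathcal D}\,\big(p\,d_p(a_e,b_e)\big)^p+\sum_{i\in V}\frac{\kappa_i|g(i)|}{\mathcal D}\,p^p\bigg)^{1/p}.
\]
The weights $w_em_e/\mathcal D$ and $\kappa_i|g(i)|/\mathcal D$ do not depend on $p$. By the definition of $\mathcal D$, their sum is at most $\sum_i\mu_i|g(i)|=1$. The numbers being averaged, namely $p\,d_p(a_e,b_e)$ and $p$, are non-decreasing in $p$ by Lemma~\ref{lem:edge}(ii). By \eqref{eq:PM}, so is the whole expression.
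\end{proof}

\section{The cut-off adjacency eigenvalues}\label{sec:limit}

From here on, the potential may have any sign. For $q\ge1$, consider the cut-off functional
\[
\RQ_{q,\infty}(f):=\sum_{\{i,j\}\in E}w_{ij}\big(-\sigma_{ij}f(i)f(j)\big)_+^{q/2},\qquad f\in\Sp_q.
\]

\begin{theorem}\label{thm:limit}
For $1\le k\le n$, the limit $L_k:=\lim_{p\to\infty}2^{-p}\lambda_k^{(p)}$ exists, and
\begin{equation}\label{eq:var}
L_k=\min_{B\in\Fk(\Sp_q)}\max_{f\in B}\RQ_{q,\infty}(f)\qquad\text{for every }q\ge1.
\end{equation}
In particular, $L_k$ is independent of $\kappa$. Moreover,
\begin{equation}\label{eq:rate}
L_k-2^{-p}\mathcal C\le2^{-p}\lambda_k^{(p)}\le\Big(1-\frac1p\Big)L_k+\frac{\mathcal D_0}{p}+2^{-p}\mathcal C,
\end{equation}
where the lower bound holds for $p\ge1$ and the upper bound for $p\ge3$.
\end{theorem}

Formula \eqref{eq:var} is \cite[Theorem 2]{GLZ}. The upper bound in \eqref{eq:rate} does not appear there, and it is what allows us to omit the limiting argument. It comes from the following lemma. For positive numbers, the lemma is a comparison of a known kind between a power mean and a generalized Heronian mean \cite{Janous,LLC}.

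\begin{lemma}\label{lem:sandwich}
For $a,b\in\R$,
\[
(ab)_+^{p/2}\le\Big|\frac{a+b}2\Big|^p\le\Big(1-\frac1p\Big)(ab)_+^{p/2}+\frac1p\cdot\frac{|a|^p+|b|^p}2,
\]
where the first inequality holds for $p\ge1$ and the second for $p\ge3$.
\end{lemma}

\begin{proof}
The first inequality follows from $4ab\le(a+b)^2$. The second is trivial if $a+b=0$. Otherwise we rescale so that $a=1+x$ and $b=1-x$ with $x\in\R$. We have
\[
(1-x^2)_+^{p/2}\ge1-\frac p2\,x^2
\qquad\text{and}\qquad
\frac{|1+x|^p+|1-x|^p}2\ge1+\frac{p(p-1)}2\,x^2.
\]
The former holds because the convex function $y_+^{p/2}$ lies above its tangent at $y=1$. In the latter, the left side is even, equals $1$ at $x=0$, and has second derivative at least $p(p-1)$ by the convexity of $|\cdot|^{p-2}$. Multiply the two inequalities by $1-1/p$ and $1/p$, respectively, and add. The terms in $x^2$ cancel, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
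Since $\RQ_{q,\infty}\circ\phi_{p,q}=\RQ_{p,\infty}$, the number $\ell_k:=c_k(\RQ_{q,\infty})$ does not depend on $q$. For $f\in\Sp_p$, apply Lemma~\ref{lem:sandwich} to $a=f(i)$ and $b=-\sigma_{ij}f(j)$, multiply by $w_{ij}$ and sum over the edges. The potential term of $\RQ_p(f)$ has absolute value at most $\mathcal C$. Hence, in the stated ranges of $p$,
\[
\RQ_{p,\infty}(f)-2^{-p}\mathcal C\le2^{-p}\RQ_p(f)\le\Big(1-\frac1p\Big)\RQ_{p,\infty}(f)+\frac{\mathcal D_0}p+2^{-p}\mathcal C.
\]
Lemma~\ref{lem:rules} now gives \eqref{eq:rate} with $\ell_k$ in place of $L_k$. Thus $2^{-p}\lambda_k^{(p)}\to\ell_k$. The minimum in \eqref{eq:var} is attained by Lemma~\ref{lem:min}.
\end{proof}

\begin{remark}
The order $1/p$ in \eqref{eq:rate} cannot be improved. Take the star with $m\ge2$ leaves, $w\equiv1$, $\mu\equiv1$ and $\kappa\equiv0$. Its largest eigenvalue is $(1+m^{1/(p-1)})^{p-1}$ by \cite[Lemma 3.1]{Amghibech06}, so
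\[
2^{-p}\lambda_n^{(p)}=\frac{\sqrt m}2\Big(\cosh\frac{\log m}{2(p-1)}\Big)^{p-1}
=\frac{\sqrt m}2\Big(1+\frac{(\log m)^2}{8p}+O(p^{-2})\Big).
\]
\end{remark}

\section{Lower bounds by adjacency eigenvalues}\label{sec:lower}

Let $\Gamma_0$ be a subgraph of $\Gamma$ with vertex set $V_0$ and edge set $E_0$. We call it \emph{spanning} if $V_0=V$. Let $A^\mu_{-\Gamma_0}$ be the $V_0\times V_0$ matrix whose $(i,j)$ entry is $-\sigma_{ij}w_{ij}/\mu_i$ if $\{i,j\}\in E_0$, and $0$ otherwise. It is self-adjoint for $\langle f,g\rangle_\mu:=\sum_i\mu_if(i)g(i)$, with quadratic form
\begin{equation}\label{eq:form}
\langle g,A^\mu_{-\Gamma_0}g\rangle_\mu=-2\sum_{\{i,j\}\in E_0}w_{ij}\sigma_{ij}g(i)g(j).
\end{equation}
We write $\lambda_l(A^\mu_{-\Gamma_0})$ for its $l$-th smallest eigenvalue.

\begin{theorem}[{\cite[Theorems 4 and 6]{GLZ}}]\label{thm:lower}
For $1\le k\le n$, we have
\begin{equation}\label{eq:Lambda}
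\Lambda_k:=\max_{\Gamma_0\ \mathrm{spanning}}\lambda_k(A^\mu_{-\Gamma_0})
=\max_{\Gamma_0:\,|V_0|>n-k}\lambda_{|V_0|-n+k}(A^\mu_{-\Gamma_0}),
\end{equation}
and, for every $p\ge1$,
\begin{equation}\label{eq:lower}
\lambda_k^{(p)}\ge2^{p-1}\Lambda_k-\mathcal C\qquad\text{and}\qquad L_k\ge\tfrac12\Lambda_k.
\end{equation}
Furthermore, $L_n=\frac12\Lambda_n$, and the maximum defining $\Lambda_n$ is attained at an antibalanced spanning subgraph.
\end{theorem}

The bound for $\lambda_k^{(p)}$ uses no result of Sections~\ref{sec:mono} and \ref{sec:limit}. Theorem~\ref{thm:limit} enters only in the assertions about $L_k$. The linear algebra follows \cite{GLZ}.

\begin{proof}
Fix a spanning subgraph $\Gamma_0$ and put $M:=A^\mu_{-\Gamma_0}$. Let $g\in\Sp_2$ and $f:=\phi_{2,p}(g)$. By $(a+b)^2\ge4ab$, every edge satisfies $|f(i)-\sigma_{ij}f(j)|^p\ge2^p(-\sigma_{ij}g(i)g(j))_+$. Summing and using \eqref{eq:form}, we obtain
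\begin{equation}\label{eq:chain}
\RQ_p(\phi_{2,p}(g))+\mathcal C\ge2^p\,\RQ_{2,\infty}(g)\ge2^{p-1}\langle g,Mg\rangle_\mu.
\end{equation}
By (G1), each $B\in\Fk(\Sp_2)$ contains a function $g$ orthogonal to the first $k-1$ vectors of an ordered orthonormal eigenbasis of $M$. This $g$ satisfies $\langle g,Mg\rangle_\mu\ge\lambda_k(M)$. Applying $c_k$ to \eqref{eq:chain} therefore gives
\[
\lambda_k^{(p)}+\mathcal C\ge2^p\,c_k(\RQ_{2,\infty})\ge2^{p-1}\lambda_k(M).
\]
The middle term is $2^pL_k$, so both parts of \eqref{eq:lower} follow.

For \eqref{eq:Lambda}, note that $\lambda_{|V_0|-n+k}$ is the $(n-k+1)$-th largest eigenvalue. Making $\Gamma_0$ spanning by adding isolated vertices only appends zeros to the spectrum, which cannot lower that eigenvalue.

Finally, let $h$ maximize $\RQ_{2,\infty}$ on $\Sp_2$, and let $\Gamma_1$ be the spanning subgraph formed by the edges with $\sigma_{ij}h(i)h(j)<0$. It is antibalanced, as we see by taking $\tau(i)=1$ if $h(i)\ge0$ and $\tau(i)=-1$ otherwise. Moreover,
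\[
\Lambda_n\le2L_n\le2\RQ_{2,\infty}(h)=\langle h,A^\mu_{-\Gamma_1}h\rangle_\mu\le\lambda_n(A^\mu_{-\Gamma_1})\le\Lambda_n,
\]
so equality holds throughout.
\end{proof}

\section{Inertia bounds}\label{sec:inertia}

For completeness, we deduce the two combinatorial applications in \cite{GLZ}. The test space and the linear constraints below are theirs. Summing over the edge cover directly saves their analysis of its connected components.

\begin{theorem}[{\cite[Theorems 9 and 10]{GLZ}}]
If $\alpha$ is the independence number of $G$, then $\alpha\le\#\{k:L_k=0\}$. If $G$ has no isolated vertex and $\beta$ is the least size of an edge cover, then $\#\{k:L_k=0\}\le\beta$. Both bounds hold for every choice of $\sigma$, $w$ and $\mu$.
\end{theorem}

\begin{proof}
The nonnegative functional $\RQ_{2,\infty}$ vanishes on functions supported in an independent set. So (G2) and \eqref{eq:var} give $L_k=0$ for $k\le\alpha$.

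Now let $E_0$ be an edge cover of size $\beta<k$. By (G1), each $B\in\Fk(\Sp_2)$ contains a function $g$ with $g(i)+\sigma_{ij}g(j)=0$ for all $\{i,j\}\in E_0$. Then
\[
\RQ_{2,\infty}(g)\ge\sum_{\{i,j\}\in E_0}w_{ij}\,\frac{g(i)^2+g(j)^2}2
\ge\frac{\min_ew_e}2\sum_{i\in V}g(i)^2\ge\frac{\min_ew_e}{2\max_i\mu_i}.
\]
By \eqref{eq:var}, the same positive lower bound holds for $L_k$.
\end{proof}

\section{Conclusion}\label{sec:end}

Each of \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C} comes from an inequality for two real numbers, summed over the edges and passed through the min-max. In Theorem~\ref{thm:mono} and in the estimate \eqref{eq:rate}, the genus enters only through Lemma~\ref{lem:rules}. Both therefore remain true, with $L_k$ replaced by the corresponding inf-max value, for any nonempty families of nonempty compact subsets of the spheres $\Sp_p$ that the Mazur maps carry onto one another. This includes the families defined by the Yang index in \cite{Zhang}.

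\end{document}
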